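\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\Di}{\textnormal{div}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic map heat flow near an integrable shrinker]{A short proof of the long-time existence of harmonic map heat flow near an integrable shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
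We give a short proof of the theorem of Choi and Lai that an ancient or immortal rescaled Ricci flow asymptotic to a compact integrable shrinker converges exponentially and admits a long-time harmonic map heat flow to the shrinker. The proof rests on the optimal \L ojasiewicz inequality for the entropy, which we obtain from the implicit function theorem and the symmetry of the Hessian. It needs no slice theorem and no comparison of modes along the flow, and it treats both time directions at once.

When the shrinker is not Einstein, the frame in which convergence is measured has to be adapted to the flow. We give examples that show why.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Long-time existence of harmonic map heat flow}
To study a Ricci flow $g(t)$ near a singular time $t=0$, or near $t=-\infty$, one considers the metrics $g_\tau=e^{\tau}g(-e^{-\tau})$. They form a \textbf{rescaled Ricci flow},
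\[\partial_\tau g_\tau=-2\Ric(g_\tau)+g_\tau,\]
which is immortal in the first case and ancient in the second. The models for such flows are the \textbf{shrinkers} $(M^n,\bar g,\bar f)$, defined by
\[\Ric+\nabla^2\bar f=\tfrac12\bar g.\]
In this paper $M$ is closed and connected. If $\xi_\tau$ is the flow of $\nabla\bar f$, then $\bar g_\tau=\xi_\tau^*\bar g$ is the rescaled Ricci flow of the shrinker. We call $g_\tau$ \textbf{asymptotic to} $\bar g$ if there are diffeomorphisms $\phi_\tau$ such that $\phi_\tau^*g_\tau\to\bar g$ smoothly as $|\tau|\to\infty$. By Chan-Ma-Zhang \cite{CMZ}, this is the case when $\bar g$ is a tangent flow; see \cite[Definition 3.1]{CL}.

This hypothesis contains no rate and no control on $\phi_\tau$. A parabolic gauge is provided by a \textbf{harmonic map heat flow} (HMHF), that is, a solution of
\[\partial_\tau\chi_\tau=\Delta_{g_\tau,\bar g_\tau}\chi_\tau.\]
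If the maps $\chi_\tau$ are diffeomorphisms, they push $g_\tau$ forward to a Ricci DeTurck flow. Choi and Lai \cite{CL} constructed such a gauge up to infinite time for integrable shrinkers, and applied it to classify ancient flows and to find sharp rates at singularities. Our purpose is to give a short proof of their theorem.

Let $L=\Delta_{\bar f}+2\Rm*$, acting on symmetric 2-tensors. As in \cite[Definition 4.3]{CL}, the shrinker is \textbf{integrable} if, whenever $Lh=0$ and $\Di_{\bar f}h=0$, there are shrinker metrics $g_s$ with $(g_s-\bar g)/s\to h$ smoothly as $s\to0$.

Even the model $\bar g_\tau$ converges only after it is pulled back by $\xi_\tau^{-1}$. We therefore call a smooth family of diffeomorphisms $\theta_\tau$ a \textbf{frame}, and define its \textbf{drift} $V_\tau$ by $\partial_\tau\theta_\tau=-d\theta_\tau(V_\tau)$. The frame $\xi_\tau^{-1}$ has drift $\nabla\bar f$. We write $I_T=(-\infty,-T]$ in the ancient case and $I_T=[T,\infty)$ in the immortal case. A family of tensors is $O(e^{-\delta|\tau|})$ if, for every $m$, its $C^m(\bar g)$-norm is at most $C_me^{-\delta|\tau|}$.

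\begin{theorem}\label{t:HMHF}
Let $g_\tau$ be an ancient or immortal rescaled Ricci flow asymptotic to a compact integrable shrinker $(M,\bar g,\bar f)$. Then for some $T,\delta>0$ there is a HMHF by diffeomorphisms $\chi_\tau:(M,g_\tau)\to(M,\bar g_\tau)$, $\tau\in I_T$, which converges exponentially to $\id$ in the frame $\theta_\tau$ of Theorem \ref{t:exp}:
\[\xi_\tau\circ\chi_\tau\circ\theta_\tau=\exp X_\tau,\qquad X_\tau=O(e^{-\delta|\tau|}).\]
Moreover, the Ricci DeTurck perturbation satisfies $(\xi_\tau\circ\chi_\tau)_*g_\tau-\bar g=O(e^{-\delta|\tau|})$.
\end{theorem}

Here $\exp X$ is the map $x\mapsto\exp^{\bar g}_x(X(x))$. The main step is the convergence of the metrics.

\begin{theorem}\label{t:exp}
Under the same assumptions, there are $T,\delta>0$ and a frame $\theta_\tau$, $\tau\in I_T$, with drift $V_\tau$, such that
\[\theta_\tau^*g_\tau-\bar g=O(e^{-\delta|\tau|}),\qquad V_\tau-\nabla\bar f=O(e^{-\delta|\tau|}).\]
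If $\bar g$ is Einstein, then $\theta_\tau$ can be chosen independent of $\tau$.
\end{theorem}

\begin{remark}
Suppose $\bar g$ is Einstein, so that $\xi_\tau=\id$. After one fixed pullback, the theorems say that $g_\tau\to\bar g$ and $\chi_\tau\to\id$ exponentially. These are exactly Theorems 1.1 and 1.2 of \cite{CL}, in the sense of Definition 3.5 and Remark 5.15 there.

If $\bar g$ is not Einstein, our formulation differs in one respect. In \cite[Theorems 5.10 and 5.13]{CL} the frame $\xi_\tau^{-1}$ is used for $g_\tau$ as well. In that form the conclusion fails at every non-Einstein shrinker (Example \ref{ex:frame}), so the frame must depend on the flow. Ours has drift $\nabla\bar f$ up to an exponentially small error. We do not prove that this error can be removed, which would mean $\theta_\tau=\psi\circ\xi_\tau^{-1}$ for a fixed $\psi$. Proposition \ref{p:rigid} gives an exponentially convergent flow for which it cannot be removed, although we do not know that the shrinker in that example is integrable. Whenever Theorem \ref{t:exp} does hold in such a frame, so does Theorem \ref{t:HMHF}, with the same proof.
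\end{remark}

\subsection{Earlier work and outline of the proof}
Integrability as a source of exponential convergence goes back to Allard-Almgren \cite{AA}, and Sesum \cite{Ses} used it for Ricci solitons. The proof in \cite{CL} first establishes a generalized slice theorem. It then restarts the Ricci DeTurck flow on successive time intervals and tracks which modes dominate, with separate inductions for ancient and immortal flows. Recently Li \cite{Li} proved a dichotomy between exponential and slow convergence at any compact shrinker, by a spectral analysis of a flow constrained to a slice. Stolarski-Waldron \cite{StW} found a short argument for linearly stable integrable Ricci-flat metrics, where the DeTurck gauge is available from the start.

We use instead Simon's method of gradient inequalities \cite{Sim}. Sun-Wang \cite{SW} proved such an inequality for the entropy at a compact shrinker, with an unspecified exponent; see also \cite{Kr1}. It is the basis of \cite{CMZ}. The closest precedent for our route is Haslhofer \cite{Has}, who obtained the optimal exponent at integrable Ricci-flat metrics from Ebin's slice theorem and estimates for the second and third variations. Kr\"oncke \cite{Kr2} developed such estimates at Einstein metrics. We do not assume any of these inequalities.

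\textit{Outline of Theorem \ref{t:exp}}:
Let $E$ be the exponential of Perelman's entropy, up to a constant factor, and let $S$ be the soliton tensor. Along the flow, $\frac{d}{d\tau}E=2\|S\|^2$. So the inequality
\[|E(g)-E(\bar g)|\le C\|S_g\|^2\]
gives exponential decay in either time direction. Two observations make its proof short.

First, we do not fix a gauge. We keep all Lie derivatives among the parameters of the Lyapunov-Schmidt reduction. Diffeomorphisms and integrability together give critical points in a dense set of directions, so the reduced function is constant by analyticity. This is the lowest-order-term argument of Adams-Simon \cite{AS}, in infinite dimensions. Abstract statements that allow an infinite-dimensional kernel appear in \cite{Fee,StW}.

Second, we do not estimate the variations of the potential in weak norms. The Hessian is symmetric, so its continuity in one high Sobolev norm implies its continuity as a form on $H^1$. This is an instance of the Krein-Lax principle for symmetrizable operators \cite{Lax}.

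\textit{Outline of Theorem \ref{t:HMHF}}:
Once the metrics converge exponentially, the HMHF comes from a contraction in an exponentially weighted space. This step follows the idea of \cite[Theorem 3.6]{CL}. We carry it out in Sobolev spaces, where the linear estimate is an inequality for scalar convolutions.

\section{The entropy and eigentensors}\label{sec:entropy}

In this section we attach a potential to each metric near $\bar g$, and choose a convenient eigenbasis for $L$. Integrability is not used.

Fix an integer $k>\frac n2+2$, so that the Sobolev space $H^{k-2}$ is an algebra and $H^k\subset C^2$. Unless a metric is indicated, derivatives refer to $\bar g$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(e^{-\bar f}dv_{\bar g})$. We write $\Delta_f=\Delta-\nabla_{\nabla f}$ and $\Di_f=\Di-\iota_{\nabla f}$. The potential of a shrinker is normalized by Hamilton's identity $R+|\nabla f|^2=f$. Since also $\Delta f+R=\frac n2$, it satisfies \eqref{eq:potential} below.

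The first lemma is a variant of \cite[Lemma 2.2]{SW}.

\begin{lemma}\label{l:potential}
There are $\eps>0$ and an open neighborhood $\mathcal U\subset H^k$ of $\bar g$ such that, for each $g\in\mathcal U$, exactly one function $f=f_g\in H^k$ satisfies
\begin{equation}\label{eq:potential}
2\Delta_gf-|\nabla f|_g^2+R_g+f=n,\qquad \sup_M\big|\Delta_gf+R_g-\tfrac n2\big|<\eps.
\end{equation}
For every $m\ge k$, the map $g\mapsto f_g$ is analytic from $\mathcal U\cap H^m$ to $H^m$.
\end{lemma}

\begin{proof}
If $w$ is nonconstant and $-\Delta_{\bar f}w=\nu w$, the Bochner formula gives
\[(\nu-\tfrac12)\langle\nabla w,\nabla w\rangle=\langle\nabla^2w,\nabla^2w\rangle>0.\]
So the first positive eigenvalue of $-\Delta_{\bar f}$ exceeds $\frac12$. By the Rayleigh characterization, the same holds for $-\Delta_{g,\varphi}$ whenever $g$ is $C^0$-close to $\bar g$ and $\varphi-\bar f$ has small oscillation. For all such pairs, $2\Delta_{g,\varphi}+1$ has no kernel.

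The left side of the equation in \eqref{eq:potential} is an analytic map $H^k\times H^k\to H^{k-2}$, with $f$-derivative $2\Delta_{g,f}+1$. The analytic implicit function theorem gives a solution $f_g$ near $\bar f$. For any given $\eps$, it satisfies the inequality when $\mathcal U$ is small. Elliptic regularity, and the same theorem in $H^m$, give the last assertion.

If $f$ is another solution, then $w=f-f_g$ has $|\Delta_gw|<2\eps$, so its oscillation is at most $C\eps$. Subtracting the two equations gives $(2\Delta_{g,\varphi}+1)w=0$ with $\varphi=\frac12(f+f_g)$. Hence $w=0$ if $\eps$ and $\mathcal U$ are small.
\end{proof}

The conditions \eqref{eq:potential} are invariant under diffeomorphisms. Thus $f_g$ is well defined for every smooth metric that has a pullback in $\mathcal U$, and $f_{\phi^*g}=f_g\circ\phi$. We set
\[S_g=\Ric_g+\nabla_g^2f_g-\tfrac12g,\qquad E(g)=\int_Me^{-f_g}\,dv_g.\]
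Then $E(\phi^*g)=E(g)$ and $S_{\phi^*g}=\phi^*S_g$. By uniqueness, $S_g=0$ for every shrinker in $\mathcal U$. The usual variation formulas, derived in Appendix \ref{sec:variation}, read
\begin{gather}
dE_g(h)=-\int_M(S_g,h)_g\,e^{-f_g}\,dv_g,\label{eq:first}\\
-2\,dS_{\bar g}(h)=Lh-\LL_{\Di_{\bar f}h+\nabla v}\,\bar g,\qquad\text{where }(2\Delta_{\bar f}+1)v=-\Di_{\bar f}\Di_{\bar f}h.\label{eq:second}
\end{gather}
In particular, shrinkers are critical points of $E$, and $dS_{\bar g}(h)=-\frac12Lh$ if $\Di_{\bar f}h=0$. The next lemma is also known; see \cite{CZ2}.

\begin{lemma}\label{l:basis}
There is an orthonormal basis of smooth eigentensors, $Le_j=\lambda_je_j$, in which each $e_j$ either satisfies $\Di_{\bar f}e_j=0$ or equals $\LL_X\bar g$ for a smooth vector field $X$.
\end{lemma}

\begin{proof}
The operator $X\mapsto\LL_X\bar g$ has injective symbol and adjoint $-2\Di_{\bar f}$. So the smooth symmetric 2-tensors are the orthogonal sum of its image and the kernel of $\Di_{\bar f}$ \cite{BE}. By invariance, $dS_{\bar g}(\LL_X\bar g)=0$, so \eqref{eq:second} shows that $L$ preserves the first summand. Being symmetric, it preserves the second as well. Hence each eigenspace splits.
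\end{proof}

\section{The optimal gradient inequality}\label{sec:gradient}

The goal of this section is Theorem \ref{t:gradient}. Throughout, $\bar g$ is integrable.

Let $\Lambda e_j=(1+|\lambda_j|)^{1/2}e_j$. Since $L$ is elliptic, we may use $\|h\|_m=\langle\Lambda^mh,\Lambda^mh\rangle^{1/2}$ as the norm of $H^m$. Let $B^m$ be the closed span in $H^m$ of those $e_j$ with $\Di_{\bar f}e_j=0$ and $\lambda_j\ne0$. Let $A^m$ be the closed span of all the others. Then $H^m=A^m\oplus B^m$, and $L:B^k\to B^{k-2}$ is an isomorphism.

By \eqref{eq:first} we can write $dE_g(h)=\langle\MM(g),h\rangle$ with an analytic map $\MM:\mathcal U\to H^{k-2}$. The tensor $\MM(g)$ is the image of $-S_g$ under a pointwise linear map that is the identity when $g=\bar g$. As $S_{\bar g}=0$, it follows that
\begin{equation}\label{eq:hessian}
d\MM_{\bar g}=\tfrac12L\quad\text{on }B^k.
\end{equation}

The first lemma is the only place where integrability enters.

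\begin{lemma}[Reduction without a slice]\label{l:reduction}
There is an analytic map $b$ from a neighborhood of $0$ in $A^k$ to $B^k$, with $b(0)=0$, such that the metrics $g(a)=\bar g+a+b(a)$ satisfy
\[dE_{g(a)}\big|_{B^k}=0\qquad\text{and}\qquad E(g(a))=E(\bar g).\]
\end{lemma}

\begin{proof}
By \eqref{eq:hessian} and the implicit function theorem, the metrics near $\bar g$ at which the $B^{k-2}$-component of $\MM$ vanishes form an analytic graph $a\mapsto g(a)$. This gives the first identity. Every shrinker near $\bar g$ lies on the graph, and gives a critical point of the analytic function $F(a)=E(g(a))-E(\bar g)$.

Suppose $F$ does not vanish near $0$. Let $F_\ell$, $\ell\ge1$, be the first nonzero homogeneous term of its power series. Let $a$ be a finite linear combination of the basis vectors of $A^k$. By Lemma \ref{l:basis}, $a=h+\LL_X\bar g$ with $X$ smooth, $Lh=0$ and $\Di_{\bar f}h=0$. Take shrinkers $g_s=\bar g+sh+o(s)$, and let $\varphi_s$ be the flow of $X$. Then the metrics
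\[\varphi_s^*g_s=\bar g+sa+o(s)\quad\text{in }H^k\]
are shrinkers too. Hence $F$ has critical points $a_s=sa+o(s)$, and
\[0=dF_{a_s}(a_s)=\ell F_\ell(a_s)+O(|s|^{\ell+1})=s^\ell\big(\ell F_\ell(a)+o(1)\big).\]
So $F_\ell$ vanishes on a dense subset of $A^k$. It is continuous, so it is zero, a contradiction.
\end{proof}

The second lemma passes from the norm $H^k$, in which $E$ is analytic, to the norm $H^1$.

\begin{lemma}[Symmetric operators]\label{l:symmetric}
Let $P:H^k\to H^{k-2}$ be bounded, with norm $\|P\|$, and suppose $\langle Ph,h'\rangle=\langle h,Ph'\rangle$ for all $h,h'\in H^k$. Then
\[|\langle Ph,h'\rangle|\le\|P\|\,\|h\|_1\|h'\|_1.\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the span of $e_1,\dots,e_N$. The symmetric matrix $\Pi\Lambda^{-1}P\Lambda^{-1}\Pi$ is conjugate, by $\Lambda^{k-1}$, to $\Pi\Lambda^{k-2}P\Lambda^{-k}\Pi$, whose norm is at most $\|P\|$. So its eigenvalues, and hence its norm, are bounded by $\|P\|$. This proves the claim on the span. Now let $N\to\infty$.
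\end{proof}

\begin{theorem}\label{t:gradient}
There is $C>0$ such that every $g$ sufficiently close to $\bar g$ in $H^k$ satisfies
\[|E(g)-E(\bar g)|\le C\int_M|S_g|_g^2\,e^{-f_g}\,dv_g.\]
\end{theorem}

\begin{proof}
Let $a$ be the $A^k$-component of $g-\bar g$, and write $w=g-g(a)=\sum w_je_j\in B^k$. Set $w^*=\sum\operatorname{sgn}(\lambda_j)w_je_j\in B^k$. The nonzero eigenvalues of $L$ are bounded away from $0$, so there is $c>0$, depending only on $\bar g$, with
\[\|w^*\|_1=\|w\|_1,\qquad\tfrac12\langle Lw,w^*\rangle\ge2c\|w\|_1^2.\]
Let $g_t=g(a)+tw$ for $t\in[0,1]$. The operator $d\MM_{g_t}-d\MM_{\bar g}$ is symmetric, being a difference of Hessians of $E$. Its norm from $H^k$ to $H^{k-2}$ is at most $c$ when $g$ is close to $\bar g$. So Lemma \ref{l:symmetric} and \eqref{eq:hessian} give
\[d^2E_{g_t}(w,w^*)\ge c\|w\|_1^2,\qquad|d^2E_{g_t}(w,w)|\le C\|w\|_1^2.\]
Since $dE_{g(a)}$ vanishes on $B^k$, the first inequality and \eqref{eq:first} yield
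\[c\|w\|_1^2\le\int_0^1d^2E_{g_t}(w,w^*)\,dt=dE_g(w^*)\le C\|S_g\|_0\|w\|_1.\]
Thus $\|w\|_1\le C\|S_g\|_0$. Since $E(g(a))=E(\bar g)$, Taylor's formula now gives
\[|E(g)-E(\bar g)|=\Big|\int_0^1(1-t)\,d^2E_{g_t}(w,w)\,dt\Big|\le C\|S_g\|_0^2.\qedhere\]
\end{proof}

\section{Exponential convergence of Ricci flows}\label{sec:exp}

In this section we prove Theorem \ref{t:exp}. We first recall a convergence criterion that goes back to Hamilton \cite[Section 14]{Ham}.

\begin{lemma}\label{l:Hamilton}
Let $G_\tau$, $\tau\in I_T$, be a smooth family of metrics that converges to $\bar g$ after pullback by some diffeomorphisms. Suppose that, for every $m$ and $s\ge T$,
\[\int_{I_s}\|\partial_\tau G_\tau\|_{C^m(G_\tau)}\,d\tau\le C_me^{-\delta s}.\]
Then $\psi^*G_\tau-\bar g=O(e^{-\delta|\tau|})$ for a fixed diffeomorphism $\psi$.
\end{lemma}

\begin{proof}
By the case $m=0$, the metrics $G_\tau$ are uniformly equivalent to $\bar g$. If they are bounded in $C^{m-1}(\bar g)$, comparing the two connections gives
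\[\|\partial_\tau G_\tau\|_{C^m(\bar g)}\le C\big(1+\|G_\tau\|_{C^m(\bar g)}\big)\|\partial_\tau G_\tau\|_{C^m(G_\tau)}.\]
By Gr\"onwall's inequality and induction, $G_\tau$ is bounded in every $C^m(\bar g)$. Integrating the same inequality gives a smooth metric $G_\infty$ with $G_\tau-G_\infty=O(e^{-\delta|\tau|})$.

The given diffeomorphisms are bi-Lipschitz maps $(M,\bar g)\to(M,G_\infty)$ with constants tending to $1$. A subsequence converges to a distance-preserving bijection $\psi$, which is a smooth isometry by the Myers-Steenrod theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Choose $T$ so that Theorem \ref{t:gradient} applies to $\phi_\tau^*g_\tau$ for all $\tau\in I_T$. Let $f_\tau=f_{g_\tau}$ and $S_\tau=S_{g_\tau}$. These are smooth in space and time, because $\phi_\tau^*g_\sigma\in\mathcal U$ for $\sigma$ near $\tau$. Write $\|S_\tau\|$ for the norm in $L^2(g_\tau,e^{-f_\tau}dv_{g_\tau})$, and let $D(\tau)=E(g_\tau)-E(\bar g)$. Then $D\to0$ as $|\tau|\to\infty$.

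The flow equation is $\partial_\tau g_\tau=-2S_\tau+\LL_{\nabla f_\tau}g_\tau$. By the invariance of $E$, \eqref{eq:first} and Theorem \ref{t:gradient},
\[D'=2\|S_\tau\|^2\ge c|D|\]
for some $c>0$. In particular $D$ is nondecreasing, so $D\ge0$ in the ancient case and $D\le0$ in the immortal case. In both cases the inequality integrates to $|D(\tau)|\le Ce^{-c|\tau|}$. Therefore
\begin{equation}\label{eq:L2decay}
\int_{I_s}\|S_\tau\|^2\,d\tau\le Ce^{-cs}.
\end{equation}
Since $\phi_\tau^*g_\tau\to\bar g$ smoothly, Lemma \ref{l:potential} bounds $\phi_\tau^*S_\tau$ in every Sobolev norm. Sobolev embedding and the interpolation inequality $\|h\|_l^2\le\|h\|_0\|h\|_{2l}$ then give $\|S_\tau\|_{C^m(g_\tau)}\le C_m\|S_\tau\|^{1/2}$. Applying H\"older's inequality and \eqref{eq:L2decay} on unit intervals, and summing, we obtain
\begin{equation}\label{eq:Cmdecay}
\int_{I_s}\|S_\tau\|_{C^m(g_\tau)}\,d\tau\le C_me^{-\delta s},\qquad\delta=c/4.
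\end{equation}

Let $\theta_\tau$ be a family of diffeomorphisms solving $\partial_\tau\theta_\tau=-(\nabla^{g_\tau}f_\tau)\circ\theta_\tau$, and let $G_\tau=\theta_\tau^*g_\tau$. Then $\partial_\tau G_\tau=-2\theta_\tau^*S_\tau$, so by \eqref{eq:Cmdecay} Lemma \ref{l:Hamilton} applies. After replacing $\theta_\tau$ by $\theta_\tau\circ\psi$, we have $G_\tau-\bar g=O(e^{-\delta|\tau|})$. The drift is $V_\tau=\nabla^{G_\tau}f_{G_\tau}$, so $V_\tau-\nabla\bar f=O(e^{-\delta|\tau|})$ by Lemma \ref{l:potential}.

Finally, suppose $\bar g$ is Einstein. Then $G_\tau-2\Ric(G_\tau)=O(e^{-\delta|\tau|})$, and by invariance $\|\partial_\tau g_\tau\|_{C^m(g_\tau)}\le C_me^{-\delta|\tau|}$. Lemma \ref{l:Hamilton}, applied to $g_\tau$ itself, gives a constant frame. Its drift is $0=\nabla\bar f$.
\end{proof}

\section{Existence of the harmonic map heat flow}\label{sec:HMHF}

In this section we deduce Theorem \ref{t:HMHF}. Let $\theta_\tau$ be a frame with drift $V_\tau$, and let $G_\tau=\theta_\tau^*g_\tau$. The maps $\theta_\tau:(M,G_\tau)\to(M,g_\tau)$ and $\xi_\tau:(M,\bar g_\tau)\to(M,\bar g)$ are isometries. So, by the chain rule, $\chi_\tau$ is a HMHF if and only if $u_\tau=\xi_\tau\circ\chi_\tau\circ\theta_\tau$ satisfies
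\begin{equation}\label{eq:modified}
\partial_\tau u=\Delta_{G_\tau,\bar g}\,u+\nabla\bar f\circ u-du(V_\tau).
\end{equation}
When $G_\tau=\bar g$ and $V_\tau=\nabla\bar f$, the identity is a solution, and the linearization there is
\[\mathfrak LX=\Delta X+\Ric(X)+\nabla_X\nabla\bar f-\nabla_{\nabla\bar f}X=\Delta_{\bar f}X+\tfrac12X.\]
This operator is elliptic and self-adjoint. We use $(1+|\mathfrak L|)^{1/2}$ to define the norms $\|X\|_m$ of vector fields. For $\gamma>0$, let $\mathcal X\subset C(I_T;H^k)$ and $\mathcal Y$ be the Banach spaces with norms
\[\|X\|_{\mathcal X}^2=\sup_{I_T}e^{2\gamma|\tau|}\|X_\tau\|_k^2+\int_{I_T}e^{2\gamma|\tau|}\|X_\tau\|_{k+1}^2\,d\tau,\qquad
\|Y\|_{\mathcal Y}^2=\int_{I_T}e^{2\gamma|\tau|}\|Y_\tau\|_{k-1}^2\,d\tau.\]

\begin{lemma}\label{l:linear}
If $\pm\gamma$ are not eigenvalues of $\mathfrak L$, then $\partial_\tau-\mathfrak L$ has a right inverse $\mathcal R:\mathcal Y\to\mathcal X$ whose norm is bounded independently of $T$.
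\end{lemma}

\begin{proof}
Choose $\beta=\pm\gamma$ so that $\gamma|\tau|=\beta\tau$ on $I_T$, and extend $Y$ by zero to $\R$. Let $x_j,y_j$ be the coefficients of $e^{\beta\tau}X$ and $e^{\beta\tau}Y$ in an orthonormal eigenbasis of $\mathfrak L$ with eigenvalues $\nu_j$. We must solve
\[x_j'=\kappa_jx_j+y_j,\qquad\text{where }\kappa_j=\nu_j+\beta\text{ and }|\kappa_j|\ge c(1+|\nu_j|).\]
Let $x_j$ be the convolution of $y_j$ with $e^{\kappa_j\tau}\mathbf 1_{\tau>0}$ if $\kappa_j<0$, and with $-e^{\kappa_j\tau}\mathbf 1_{\tau<0}$ if $\kappa_j>0$. By Young's inequality,
\[\int x_j^2\le|\kappa_j|^{-2}\int y_j^2,\qquad\sup x_j^2\le|2\kappa_j|^{-1}\int y_j^2.\]
Multiply these by $(1+|\nu_j|)^{k+1}$ and $(1+|\nu_j|)^k$ respectively, and sum over $j$.
\end{proof}

The next proposition holds at every compact shrinker.

\begin{prop}\label{p:gauge}
Let $G_\tau,V_\tau$ be smooth, with $\rho_\tau:=(G_\tau-\bar g,V_\tau-\nabla\bar f)=O(e^{-\delta|\tau|})$. Then for some $T,\delta'>0$, equation \eqref{eq:modified} has a smooth solution $u_\tau=\exp X_\tau$ on $I_T$ with $X_\tau=O(e^{-\delta'|\tau|})$.
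\end{prop}

\begin{proof}
Substitute $u=\exp X$ in \eqref{eq:modified}. The time derivative and the second derivatives of $X$ enter only through $d(\exp_x)_X(\partial_\tau X-G^{ij}\nabla_i\nabla_jX)$, and $d(\exp_x)_X$ is invertible for small $X$. Hence \eqref{eq:modified} is equivalent to
\begin{equation}\label{eq:perturbation}
(\partial_\tau-\mathfrak L)X=Q_\tau(X):=(G^{ij}-\bar g^{ij})\nabla_i\nabla_jX+\Psi(X,\nabla X,\rho,\nabla\rho),
\end{equation}
where $\Psi$ is a smooth bundle map defined near the zero section. Since $\mathfrak L$ is the linearization, $\Psi$ and its derivative in $(X,\nabla X)$ vanish on the zero section. As $k-1>\frac n2$, the product and composition estimates in $H^{k-1}$ give, for large $|\tau|$ and small $\|X\|_k,\|X'\|_k$,
\begin{align*}
\|Q_\tau(0)\|_{k-1}&\le Ce^{-\delta|\tau|},\\
\|Q_\tau(X)-Q_\tau(X')\|_{k-1}&\le C\big(e^{-\delta|\tau|}+\|X\|_k+\|X'\|_k\big)\|X-X'\|_{k+1}.
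\end{align*}
Fix $\gamma\in(0,\delta)$ as in Lemma \ref{l:linear}. On the unit ball of $\mathcal X$ we have $\|X_\tau\|_k\le e^{-\gamma T}$, so there
\[\|\mathcal RQ(0)\|_{\mathcal X}\le Ce^{-(\delta-\gamma)T},\qquad\|\mathcal RQ(X)-\mathcal RQ(X')\|_{\mathcal X}\le Ce^{-\gamma T}\|X-X'\|_{\mathcal X}.\]
For large $T$, the map $\mathcal RQ$ is therefore a contraction of this ball. Its fixed point $X$ solves \eqref{eq:perturbation}.

It remains to bound higher derivatives. Suppose $X$ is bounded in $L^\infty H^m\cap L^2H^{m+1}$ on a unit time interval, with $m\ge k$. Then the lower order terms of \eqref{eq:perturbation} are bounded in $L^2H^m$. The interior energy estimate for $\partial_\tau-G^{ij}\nabla_i\nabla_j$ bounds $X$ in $L^\infty H^{m+1}\cap L^2H^{m+2}$ on a slightly shorter interval. By induction, $X_\tau$ is bounded in every $H^m$ on $I_{T+1}$, and the equation shows that it is smooth. Interpolation with $\|X_\tau\|_0\le e^{-\gamma|\tau|}$ gives $X_\tau=O(e^{-\gamma|\tau|/2})$.
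\end{proof}

\begin{proof}[Proof of Theorem \ref{t:HMHF}]
Apply Proposition \ref{p:gauge} in the frame of Theorem \ref{t:exp}. After increasing $T$, each $u_\tau$ is $C^1$-close to $\id$, hence a diffeomorphism. Then $\chi_\tau=\xi_\tau^{-1}\circ u_\tau\circ\theta_\tau^{-1}$ is the required HMHF, and
\[(\xi_\tau\circ\chi_\tau)_*g_\tau-\bar g=(u_\tau)_*G_\tau-\bar g=O(e^{-\min\{\delta,\delta'\}|\tau|}).\qedhere\]
\end{proof}

\appendix

\section{Variations of the entropy}\label{sec:variation}

Here we derive \eqref{eq:first} and \eqref{eq:second}; compare \cite{Per,CZ}. Let
\[\mathcal W(g,f)=\int_M(R+|\nabla f|^2+f-n+1)\,e^{-f}\,dv.\]
By Perelman's formula \cite[Section 1.1]{Per}, its variation in the direction $(h,\dot f)$ is
\[\int_M\Big[-\big(\Ric+\nabla^2f-\tfrac12g,\,h\big)+\big(\tfrac12\tr h-\dot f\big)\big(2\Delta f-|\nabla f|^2+R+f-n\big)\Big]e^{-f}\,dv.\]
At $f=f_g$ the second term vanishes. Integrating \eqref{eq:potential} against $e^{-f}$ shows that $\mathcal W(g,f_g)=E(g)$. This proves \eqref{eq:first}.

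Now work at $(g,f)=(\bar g,\bar f)$. Let $\dot f$ be the variation of $f_g$ in the direction $h$, and let $v=\dot f-\frac12\tr h$. The variations of the Ricci tensor and of the Hessian are
\begin{align*}
-2\,d\Ric(h)&=\Delta h+2\Rm*h-\Ric\circ h-h\circ\Ric-\LL_{\Di h}g+\nabla^2\tr h,\\
-2\,d(\nabla^2f)(h)&=-\nabla_{\nabla f}h-\nabla^2f\circ h-h\circ\nabla^2f+\LL_{h(\nabla f)}g-2\nabla^2\dot f.
\end{align*}
Adding these to $h$ and using the shrinker equation gives the first formula in \eqref{eq:second}. For the second, differentiate \eqref{eq:potential} using
\begin{align*}
dR(h)&=-\Delta\tr h+\Di\,\Di h-(\Ric,h),\\
d(\Delta f)(h)&=\Delta\dot f-(\nabla^2f,h)-(\Di h-\tfrac12\nabla\tr h,\nabla f),\\
d|\nabla f|^2(h)&=2(\nabla f,\nabla\dot f)-h(\nabla f,\nabla f).
\end{align*}
The result is
\[(2\Delta_f+1)\dot f-\Delta_f\tr h-(\Ric+\nabla^2f,h)+\Di_f\Di_fh=0,\]
that is, $(2\Delta_f+1)v=-\Di_f\Di_fh$.

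\section{The choice of frame}\label{sec:frame}

This appendix is not used in the proofs above. It explains why the frame is adapted to the flow when $\bar g$ is not Einstein. We first show that the frame $\xi_\tau^{-1}$ does not work.

\begin{example}\label{ex:frame}
Let $\bar f$ be nonconstant. Let $p,q$ be a maximum and a minimum point of $\bar f$, and let $x$ be a point with $\nabla\bar f(x)\neq0$. Choose a diffeomorphism $\phi$ with $\phi(p)=x$ and $\phi(q)=\xi_1(x)$. Every time slice of the rescaled Ricci flow $g_\tau=\phi^*\bar g_\tau$ is isometric to $\bar g$. However, $\xi_\tau$ fixes $p$ and $q$, so their distance in the metric $(\xi_\tau^{-1})^*g_\tau$ is
\[d_{\bar g}(\xi_\tau x,\xi_{\tau+1}x)\le\big(\bar f(\xi_{\tau+1}x)-\bar f(\xi_\tau x)\big)^{1/2}.\]
This tends to $0$ as $|\tau|\to\infty$. Thus $(\xi_\tau^{-1})^*g_\tau$ does not converge to any Riemannian metric.
\end{example}

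In this example one fixed diffeomorphism repairs the frame. The next proposition shows that such a repair is not always possible.

\begin{prop}\label{p:rigid}
Let $\bar g$ be the product of the Koiso-Cao shrinker $(N,g_N,f)$ \cite{Koi,Cao} with the round shrinker $\mathbb S^d$, where $d$ is large. There is an immortal rescaled Ricci flow $g_\tau$ that converges exponentially to $\bar g$ in some frame, but such that $(\psi\circ\xi_\tau^{-1})^*g_\tau$ does not converge to $\bar g$ for any diffeomorphism $\psi$.
\end{prop}

\begin{proof}
The group $U(2)$ acts on $N$ with cohomogeneity one. The critical set of $f$ consists of the two singular orbits $C_-$ and $C_+$, where $f$ has its minimum and maximum with nondegenerate normal Hessian. Let $R$ be the scalar curvature of $N$, with values $R_\pm$ on $C_\pm$. Since $R+|\nabla f|^2=f$, we have $R_+>R_-$. Label the regular orbits by $t\in\R$ so that $\nabla f=\partial_t$. The distance from $C_-$ is then comparable to $\min\{1,e^{at}\}$ for some $a>0$.

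Let $\omega\neq0$ be a spherical harmonic of degree two, so that $-\Delta\omega=(1+\lambda)\omega$ with $\lambda=\frac2{d-1}$. For large $d$ we have $\lambda<a$ and
\[J:=\int_\R e^{-\lambda t}(R(t)-R_-)\,dt>0,\]
because $\lambda J\to R_+-R_-$ as $\lambda\to0$. The identities $L\Ric_N=\Ric_N$ and $\Di_f\Ric_N=0$ on $N$ show that $h=\omega\,\Ric_N$ satisfies $Lh=-\lambda h$ and $\Di_fh=0$.

By \cite[Theorems 3.4 and E.5]{CL}, such an eigentensor is the leading term of an immortal rescaled modified Ricci DeTurck flow: $G_\tau=\bar g+e^{-\lambda\tau}h+O(e^{-(\lambda+\eta)\tau})$ for some $\eta>0$. The iteration that produces $G_\tau$ preserves $U(2)$-invariance. We have $G_\tau=\theta_\tau^*g_\tau$ for a rescaled Ricci flow $g_\tau$ and a frame with drift
\[V_\tau=\nabla f+\Delta_{G_\tau,\bar g}\,\id=\nabla f+\tfrac12e^{-\lambda\tau}R\,\nabla\omega+O(e^{-(\lambda+\eta)\tau}),\]
where we decreased $\eta$ if necessary and used $\Di h-\frac12\nabla\tr h=-\frac12R\nabla\omega$. The curves $\tau\mapsto\theta_\tau^{-1}(p)$ are the integral curves of $V_\tau$. Their $\mathbb S^d$-components $y_p(\tau)$ have limits $y_p(\infty)$.

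Suppose that $(\psi\circ\xi_\tau^{-1})^*g_\tau\to\bar g$. As in Lemma \ref{l:Hamilton}, the maps $\theta_\tau^{-1}\circ\psi\circ\xi_\tau^{-1}$ subconverge uniformly to an isometry of $\bar g$. By the uniqueness of the de Rham decomposition, this isometry is a product map. Since $\xi_\tau$ does not move the $\mathbb S^d$-component, it follows that $p\mapsto y_p(\infty)$ is smooth. We show that it is not even Lipschitz.

By invariance, $V_\tau$ is tangent to $C_\pm\times\mathbb S^d$. Fix an integral curve in $C_-\times\mathbb S^d$ whose sphere component $y_0$ has $\nabla\omega(y_0(\infty))\ne0$. At a fixed initial time, start a second integral curve on a normal geodesic from the first, with the same sphere component. Along it $t'=1+O(e^{-\lambda\tau})$, so $t=\tau-\sigma+O(e^{-\lambda\tau})$ for a constant $\sigma$. The initial distance between the curves is comparable to $e^{-a\sigma}$. The difference $z\in\R^{d+1}$ of their sphere components satisfies, uniformly in $\sigma$,
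\[\Big|z'-\tfrac12e^{-\lambda\tau}(R(t)-R_-)\nabla\omega(y_0)\Big|\le Ce^{-(\lambda+\eta)\tau}\min\{1,e^{a(\tau-\sigma)}\}+Ce^{-\lambda\tau}|z|.\]
Gr\"onwall's inequality gives $|z|\le Ce^{-\lambda\sigma}\min\{1,e^{(a-\lambda)(\tau-\sigma)}\}$. Inserting this bound and integrating, we obtain by dominated convergence
\[\lim_{\sigma\to\infty}e^{\lambda\sigma}z(\infty)=\tfrac12J\,\nabla\omega(y_0(\infty))\ne0.\]
Since $\lambda<a$, this contradicts the Lipschitz bound $|z(\infty)|\le Ce^{-a\sigma}$.
\end{proof}

\end{document}
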